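\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Rigidity of the Conformal Spectrum\\[3mm]
in Non-Periodic Ising Quantum Chains}\\[6mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small\sf
Grimm and Baake argued that an Ising quantum chain modulated by a substitution
rule has the spectrum of the $c=1/2$ conformal field theory only if its
couplings have bounded fluctuations. We prove a necessary and sufficient
condition for this spectrum which holds for arbitrary positive couplings and
fields. We also show that four energy levels decide the matter: if the ground
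states of the four sectors approach their conformal ratios, then all levels do.
For linearly repetitive sequences, a conformal spectrum, a non-zero fermion
velocity and bounded fluctuations occur exactly when one explicit sequence of
numbers tends to zero, is square summable, or is summable, respectively. The
three properties coincide for primitive substitutions on any finite alphabet,
but differ in general. In particular, there are two-letter chains with conformal
towers, unbounded fluctuations and zero velocity.}

{\small{\bf Key Words:} quantum spin chains, conformal invariance, spectral
rigidity, substitution rules, return words}
\end{quote}

\section{Introduction}

Let $\eps_1,\dots,\eps_N$ and $h_1,\dots,h_N$, $N\ge2$, be arbitrary positive
numbers. They define a closed Ising quantum chain, or \emph{ring}, with
Hamiltonians
\begin{equation}
H^{(\pm)}=-\frac12\sum_{j=1}^N\bigl(\eps_j\sigma^x_j\sigma^x_{j+1}
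+h_j\sigma^z_j\bigr),\qquad \sigma^x_{N+1}=\pm\sigma^x_1 .
\end{equation}
Write $P_\pm$ for the projectors onto $Q=\prod_j\sigma_j^z=\pm1$. The mixed
sector Hamiltonians describe free fermions \cite{LSM,GB,HGB}:
\begin{equation}
H^{(\pm)}P_++H^{(\mp)}P_-=E^\pm+\sum_{k=1}^N\Lambda_k^\pm\eta_k^\dagger\eta_k,
\qquad E^\pm=-\frac12\sum_{k=1}^N\Lambda_k^\pm .
\end{equation}
Here $\Lambda_k^+=\Lambda_k(\pi)$ and $\Lambda_k^-=\Lambda_k(0)$, where
$\Lambda_1(q)\le\dots\le\Lambda_N(q)$ are the singular values of the matrix
\begin{equation}
(M_q\phi)_j=h_j\phi_j-\eps_j\phi_{j+1},\qquad \phi_{N+1}=e^{iq}\phi_1 .
\end{equation}
We put
\begin{equation}
G=E^--E^+,\qquad S_j=\sum_{i=1}^j\log(\eps_i/h_i),\qquad m=S_N,
\end{equation}
and call the ring \emph{critical} if $m=0$.

Let $(\omega_k^+)=\pi(1,1,3,3,\dots)$ and $(\omega^-_k)=\pi(0,2,2,4,4,\dots)$.
A sequence of rings with $N\to\infty$ is called \emph{conformal} if there are
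scale factors $\tilde T>0$, one for each ring, such that
\begin{equation}\label{conf}
\tilde T\Lambda_k^\pm\to\omega_k^\pm\quad\text{for every }k,
\qquad \tilde TG\to\pi/4 .
\end{equation}
In units of $2\pi/\tilde T$, the levels and their multiplicities then converge
to the towers of the free Majorana fermion, in both the Neveu--Schwarz and the
Ramond sector. An infinite chain is called conformal if its truncations at some
lengths $N_1<N_2<\dots$, with $N_{n+1}/N_n$ bounded, form a conformal sequence.

The following earlier results set the problem. Luck \cite{Luck} related the
critical behaviour to the fluctuations $S_j$ and gave a formula for the fermion
velocity. From this formula and from numerical spectra of four examples, Grimm
and Baake \cite{GB} inferred that two-letter substitution chains are conformal
when $S_j$ is bounded, and not otherwise. Exact renormalization schemes
\cite{ITKS,HGB} later gave the exponent in $\Lambda_k\sim N^{-z}$. For two-letter
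rules, they yield $z=1$ only for bounded fluctuations \cite{HGB}. This analysis
relies on self-similarity and is carried out to leading order in $\Lambda$,
which does not fix the ratios of the levels. For classical planar Ising models,
conformal invariance of interfaces and correlations has been proved under
sufficient geometric conditions \cite{Ch,Mah}. We know of no condition for
\eqref{conf} that has been shown to be both necessary and sufficient.

We prove such a condition for all rings (Theorem~\ref{main}). The same theorem
shows that \eqref{conf} already follows from the two limits
$\Lambda_1^-/\Lambda_1^+\to0$ and $G/\Lambda_1^+\to1/4$. The reason is that the
conformal values are extremal: every critical ring has $G/\Lambda_1^+>1/4$, and
the excess controls all other frequencies (Theorem~\ref{quant}). We then
classify linearly repetitive chains (Theorem~\ref{LR}), prove the statement of
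\cite{GB} for any number of letters (Theorem~\ref{subst}), and show that it
fails once two substitution rules are mixed (Theorem~\ref{ex}).

Sections 2--4 deal with the couplings alone, Sections 5 and 6 with the spectrum,
and Section 7 with substitutions. In Section 5 we use the quasimomentum of
Marchenko and Ostrovskii \cite{MO}, whose trace formulas are developed in
\cite{KK}. The rigidity we find is a relative of Borg's theorem \cite{Borg} that
a periodic potential without spectral gaps is constant. The two summability
conditions in Theorem~\ref{LR} parallel the criteria of Bressaud, Durand and
Maass \cite{BDM} for measurable and continuous eigenvalues of linearly recurrent
systems. The idea of mixing two commuting matrices, used in Section 7, also
comes from their paper.

\section{Repetitive Sequences and Return Words}

Let $w=w_1w_2\dots$ be a non-periodic sequence over a finite alphabet. Each
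letter $c$ carries a coupling $\eps_c>0$ and a field $h_c>0$. Thus $w$ defines
an infinite chain, and each finite word $u$ defines a ring with $N=|u|$ sites.
We write $m(u)$ for its value of $m$, and similarly for other quantities. Finite
subwords of $w$ are called \emph{factors}.

Whenever $w$ appears, we assume that it is \emph{linearly repetitive}: for some
integer $K\ge2$ and all $\ell$, every factor of length $\ell$ occurs in every
factor of length $K\ell$. Fixed points of primitive substitutions have this
property \cite{DHS}.

Two occurrences of a word of length $\ell$ at distance $p$ cannot be too close
\cite{DHS}. Indeed, they produce a factor of length $\ell+p$ with period $p$. If
$\ell+p\ge K(p+1)$, this factor contains all factors of length $p+1$, and $w$ is
periodic. Hence $p>\ell/2K$. After doubling $K$, consecutive occurrences are
therefore at a distance between $\ell/K$ and $K\ell$.

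Put $L=2K^3$ and $J=K^2L$. For $k\ge0$, let $W_k$ be the prefix of $w$ of length
$L^k$, and cut $w$ in front of every occurrence of $W_k$. The pieces are the
return words to $W_k$, which we call \emph{$k$-blocks}. Their lengths lie
between $L^k/K$ and $KL^k$. Let $X_k$ be the first $k$-block of $w$, and define
\begin{equation}
\kappa_k=\max\{|m(x)| : x\text{ is a $k$-block}\}.
\end{equation}
We need two properties of these decompositions.
\begin{itemize}
\item[(B1)] Every $(k+1)$-block is a concatenation of at most $J$ $k$-blocks.
Each of them takes up at least the fraction $1/J$ of its length, and every
$k$-block occurs among them.
\item[(B2)] Among the $k$-blocks of any $(k+2)$-block there are two copies of
$X_k$ at whose starting points the values of $S$ differ by $\kappa_{k+1}$.
\end{itemize}
For (B1), note that each cut of level $k+1$ is a cut of level $k$. If $x$ is a
$k$-block, then $xW_k$ is a factor, and each of its occurrences starts with $x$
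as a block. Since $L^{k+1}/K\ge K(K+1)L^k$, every $(k+1)$-block contains $xW_k$.
In the same way, every $(k+2)$-block contains a word $yW_{k+1}$, where $y$ is a
$(k+1)$-block with $|m(y)|=\kappa_{k+1}$. This word begins and ends with
$W_{k+1}$, which in turn begins with $X_kW_k$. This gives (B2).

\section{Fluctuations}

The size of the fluctuations is easily read off from the numbers $\kappa_k$.

\begin{lemma}\label{l1}
The sums $S_j$ along $w$ are bounded if and only if $\sum_k\kappa_k<\infty$.
\end{lemma}

\begin{proof}
By (B1), any prefix of $w$ consists of at most $J$ blocks of each level and
fewer than $K$ further letters. So summability is sufficient. Conversely, let
$\Omega_k$ be the difference between the largest and smallest value of $S_j$ for
$0\le j\le|X_k|$. By (B2), $\Omega_{k+2}\ge\Omega_k+\kappa_{k+1}$.
\end{proof}

The spectrum depends on a different measure of the fluctuations. For an
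arbitrary ring, define
\begin{equation}\label{weights}
\alpha_j=e^{-2S_{j-1}},\quad \beta_j=h_j^{-2}e^{2S_{j-1}},\quad
A=\sum_{j=1}^N\alpha_j,\quad B=\sum_{j=1}^N\beta_j,\quad T=\sqrt{AB}.
\end{equation}
Draw a staircase from $(0,0)$ to $(1,1)$ in the $(s,t)$-plane, going
$\alpha_1/A$ to the right, $\beta_1/B$ upwards, $\alpha_2/A$ to the right, and
so on. Parametrize it by $\xi=(s+t)/2\in[0,1]$, and let $\Gamma(\xi)=s-t$. Its
deviation from the diagonal is measured by
\begin{equation}
D=\max_\xi|\Gamma(\xi)|,\qquad
V=\int_0^1\Gamma^2\,d\xi-\Bigl(\int_0^1\Gamma\,d\xi\Bigr)^2 .
\end{equation}
None of these quantities depends on the closing bond $\eps_N$. Every step of the
staircase has length at most $2D$. The function $\Gamma$ has slopes $\pm2$ and
vanishes at both ends, so the distribution of its values has density at least
$1$ on an interval of length at least $D$. Hence
\begin{equation}\label{DV}
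D^3/12\le V\le D^2 .
\end{equation}

For words, \eqref{weights} gives
\begin{equation}\label{concat}
A(uu')=A(u)+e^{-2m(u)}A(u'),\qquad B(uu')=B(u)+e^{2m(u)}B(u').
\end{equation}
In particular $T(uu')\ge T(u)+T(u')$, by the Cauchy--Schwarz inequality. The
next two lemmas relate $D$ to the return words.

\begin{lemma}\label{nec}
Let $u_n$ be factors of $w$ with $D(u_n)\to0$, and let $c>0$. Suppose that a
word $x_n$ with $|x_n|\ge c|u_n|$ occurs twice in $u_n$, and let $y_n$ be the
word leading from the first starting point to the second. Then $m(y_n)\to0$.
\end{lemma}

\begin{proof}
We drop the index $n$. If an occurrence of a word $x$ in $u$ carries the
fractions $s_x$ of $A(u)$ and $t_x$ of $B(u)$, then
\begin{equation}\label{shares}
T(x)=\sqrt{s_xt_x}\;T(u),\qquad |s_x-t_x|\le2D(u).
\end{equation}
Fix an integer $I\ge K/c$. Since the steps of the staircase tend to zero, we can
cut $u$ into $I$ pieces, each carrying the fraction $1/I+o(1)$ of $A(u)$. By
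\eqref{shares}, each piece has $T=(1/I+o(1))T(u)$.

The shortest piece has length at most $|u|/I\le|x_n|/K$, so it occurs in $x_n$.
Hence $T(x_n)\ge(1/I+o(1))T(u)$. By \eqref{shares}, $s_x/t_x\to1$ for both
occurrences of $x_n$. By \eqref{concat}, these two ratios differ by the factor
$e^{-4m(y_n)}$.
\end{proof}

\begin{lemma}\label{suff}
If $\kappa_k\to0$, then $D(u)\to0$ as $|u|\to\infty$, uniformly in the factors
$u$ of $w$.
\end{lemma}

\begin{proof}
Let $a_k$ and $b_k$ be the minima of $A(x)/|x|$ and $B(x)/|x|$ over all
$k$-blocks. Let $\chi_k\ge0$ be the least number for which the corresponding
maxima are at most $a_ke^{\chi_k}$ and $b_ke^{\chi_k}$.

Let $y$ be a $(k+1)$-block. By \eqref{concat} and (B1), $A(y)/|y|$ is, up to a
factor between $e^{-2J\kappa_k}$ and $e^{2J\kappa_k}$, an average of the numbers
$A(x)/|x|$ in which every $k$-block has weight at least $1/J$. The same holds
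for $B$. Therefore
\begin{equation}\label{contr}
\chi_{k+1}\le\log\frac{(J-1)e^{\chi_k}+1}{e^{\chi_k}+J-1}+4J\kappa_k
\le\Bigl(1-\frac2J\Bigr)\chi_k+4J\kappa_k .
\end{equation}
The last step holds because the logarithm vanishes at $\chi_k=0$ and has its
largest derivative, $1-2/J$, there. It follows that $\chi_k\to0$.

Now fix $i\ge1$, and choose $k$ with $L^{k+i}\le|u|<L^{k+i+1}$. An occurrence of
$u$ is covered by a word $u'$ made of at most $KL^{i+1}+2$ consecutive
$k$-blocks, of which only the first and last can extend beyond $u$. As
$|u|\to\infty$, the values of $S$ at their starting points differ by $o(1)$.
Each block $x$ thus contributes
\begin{equation}\label{equi}
(1+o(1))\,a_k|x|\ \text{ to }A(u'),\qquad
(1+o(1))\,b_k|x|\ \text{ to }B(u').
\end{equation}
Moreover $|x|\le KL^{-i}|u|$. On the two steps of the staircase of $u$ that
belong to site $j$, both coordinates are therefore $j/|u|+O(KL^{-i})+o(1)$.
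Since $i$ is arbitrary, $D(u)\to0$.
\end{proof}

\section{Fermion Velocity}

For a critical ring with $h_j=1$, and with indices read cyclically,
\begin{equation}
T^2=\sum_{j=1}^N\sum_{k=1}^N\prod_{\ell=1}^k\eps_{j+\ell-1}^2 .
\end{equation}
Thus $N/T$ is Luck's velocity for the periodic repetition of the ring
\cite{Luck,HGB}; compare also \cite{CHM}. We define the velocity of the infinite
chain by
\begin{equation}\label{v}
v=\lim_{|u|\to\infty}\frac{|u|}{T(u)},
\end{equation}
where $u$ runs through the factors of $w$.

\begin{lemma}\label{l2}
The limit \eqref{v} exists and is finite. It is positive if and only if
$\sum_k\kappa_k^2<\infty$.
\end{lemma}

\begin{proof}
Let $t_k$ and $\bar t_k$ be the minimum and maximum of $T(x)/|x|$ over the
$k$-blocks. By superadditivity, $t_k$ increases to a limit
$t_\infty\in(0,\infty]$, and $T(u)\ge t_k(|u|-2KL^k)$. Hence
$\liminf T(u)/|u|\ge t_\infty$.

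For any concatenation $y=x_1\cdots x_n$, Eq.~\eqref{concat} gives
\begin{equation}\label{cosh}
T(y)^2=\sum_{i,j}T(x_i)T(x_j)\cosh 2(c_i-c_j),\qquad
c_i=m(x_1\cdots x_{i-1})+\frac14\log\frac{B(x_i)}{A(x_i)} .
\end{equation}
Apply this to a $(k+2)$-block, split into $k$-blocks. The two copies of $X_k$ in
(B2) have $|c_i-c_j|=\kappa_{k+1}$ and relative length at least $J^{-2}$. So
\begin{equation}\label{lower}
t_{k+2}^2\ge t_k^2\,\bigl(1+4J^{-4}\kappa_{k+1}^2\bigr).
\end{equation}
If $\sum\kappa_k^2=\infty$, this forces $t_\infty=\infty$, that is, $v=0$.

Next apply \eqref{cosh} to a $(k+1)$-block. Here
$|c_i-c_j|\le J\kappa_k+\chi_k/2$, so
\begin{equation}\label{upper}
\bar t_{k+1}^{\,2}\le\bar t_k^{\,2}\cosh(2J\kappa_k+\chi_k).
\end{equation}
If $(\kappa_k)$ is square summable, then so is $(\chi_k)$ by \eqref{contr}, and
$t_\infty<\infty$. In this case $a_kb_k=(1+o(1))t_k^2$, and \eqref{equi} gives
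$T(u)\le T(u')\le(t_\infty+o(1))(1+2KL^{-i})|u|$ for every $i$. Hence
$v=1/t_\infty>0$.
\end{proof}

\section{Fermion Spectrum and Gap Inequalities}

In this section the couplings and fields are arbitrary. The equations
$M_q\phi=\lambda\psi$, $M_q^*\psi=\lambda\phi$ read
\begin{equation}
h_j\phi_j-\eps_j\phi_{j+1}=\lambda\psi_j,\qquad
h_j\psi_j-\eps_{j-1}\psi_{j-1}=\lambda\phi_j .
\end{equation}
They form the eigenvalue problem of a Jacobi matrix of period $2N$. In the
variables $x_j=e^{S_j}\phi_{j+1}$ and $y_j=e^{-S_j}\eps_j\psi_j$ they become
\begin{equation}
y_j=y_{j-1}+\lambda\alpha_jx_{j-1},\qquad x_j=x_{j-1}-\lambda\beta_jy_j .
\end{equation}
Multiply $y_j$ by $\sqrt{B/A}$ and put $z=T\lambda$. The transfer matrix over
one period is then $U=U(1)$, where $U(\xi)$ solves
\begin{equation}\label{ode}
dU=z\begin{pmatrix}0&-dt\\ ds&0\end{pmatrix}U,\qquad U(0)=1,
\end{equation}
along the staircase. In the original variables, the trace of the transfer matrix
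is $\Delta(\lambda)=e^{-m}U_{11}+e^mU_{22}$. This is the Floquet discriminant,
and Floquet theory \cite[Ch.~7]{Teschl} gives
\begin{equation}\label{floq}
\Delta(\lambda)-2\cos q=\prod_{k=1}^N\frac{\Lambda_k(q)^2-\lambda^2}{\eps_kh_k}.
\end{equation}

\begin{lemma}\label{sum}
The entries $U_{11}$ and $U_{22}$ are polynomials in $-z^2$ with non-negative
coefficients, and
\begin{equation}\label{rule}
\tr U=2-z^2+\Bigl(\frac1{12}-V\Bigr)z^4+O(z^6).
\end{equation}
Moreover, $\Delta(z/T)=2\cosh m\,\cos z+O(D)$, uniformly in the ring and in
complex $z$ as long as $m$ and $z$ stay bounded.
\end{lemma}

\begin{proof}
Expand \eqref{ode} in iterated integrals. The diagonal entries contain ordered
integrals in which $ds$ and $dt$ alternate. This proves the first claim, and
shows that the coefficient of $-z^2$ in the trace is $\int ds\int dt=1$.

At order $z^4$, fix the two $t$-variables $t<t'$, and let $s\le s'$ be the
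corresponding abscissae on the staircase. One $s$-variable lies inside $[s,s']$
and the other outside, so the coefficient is
\[
\iint_{t<t'}(s'-s)\bigl(1-(s'-s)\bigr)\,dt\,dt' .
\]
Regard $\Gamma$ as a function of $t$, and write $s'-s=p+b$ with $p=t'-t$ and
$b=\Gamma(t')-\Gamma(t)$. The integrand is $p(1-p)+b(1-2p)-b^2$. The first term
gives $1/12$. The second gives zero, because
$\int_0^t(1-2p)\,dp=\int_0^{1-t}(1-2p)\,dp$. The integral of $b^2$ is the
variance of $\Gamma$ with respect to $dt$. It equals $V$, since
$dt=d\xi-\frac12d\Gamma$ and $\Gamma$ vanishes at both ends.

For the last claim, write \eqref{ode} as $dU/d\xi=z(Y+\frac12\Gamma'X)U$ with
$Y=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$ and
$X=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. As $|\Gamma'|=2$,
both $U(\xi)$ and its derivative are bounded in terms of $|z|$. Integration by
parts gives
\[
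e^{-zY}U(1)-1=-\frac z2\int_0^1\Gamma(\xi)\,
\frac{d}{d\xi}\bigl(e^{-z\xi Y}XU(\xi)\bigr)\,d\xi=O(D),
\]
and $e^{zY}$ has diagonal entries $\cos z$.
\end{proof}

The ground-state energies can also be expressed through $\Delta$. Let
$\bar E=-\frac1{2\pi}\int_0^\pi\sum_k\Lambda_k(q)\,dq$ be the ground-state
energy per period of the infinitely repeated ring. Following \cite{BCN}, define
an effective central charge by $E^+=\bar E-\pi c_{\rm eff}/(6T)$. For $y>0$,
write $\Delta(iy/T)=2\cosh g(y)$ with $g(y)>0$. Then \eqref{floq} and the
integrals
\[
\int_0^\infty\log\frac{y^2+a^2}{y^2+b^2}\,dy=\pi(a-b)\quad(a,b\ge0),\qquad
\frac1\pi\int_0^\pi\log(2\cosh g-2\cos q)\,dq=g
\]
yield
\begin{equation}\label{energies}
TG=\frac1\pi\int_0^\infty\log\coth\frac{g(y)}2\,dy,\qquad
c_{\rm eff}=\frac6{\pi^2}\int_0^\infty\log\bigl(1+e^{-g(y)}\bigr)\,dy .
\end{equation}
For $g(y)=y$, these expressions equal $\pi/4$ and $1/2$.

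\begin{theorem}\label{quant}
Every critical ring satisfies
\begin{equation}\label{ineq}
T\Lambda_1^+<\pi<4TG,\qquad \frac{4G}{\Lambda_1^+}>1+2V,\qquad
c_{\rm eff}\ge\frac12+c_0V,
\end{equation}
with an absolute constant $c_0>0$. Furthermore,
\begin{equation}\label{stab}
|T\Lambda_k^\pm-\omega_k^\pm|\le30\sqrt V\,(\omega_k^\pm)^2
\qquad\text{whenever}\quad 30\sqrt V\,\omega_k^\pm<1 .
\end{equation}
\end{theorem}

Thus, if $4G/\Lambda_1^+\le1+\epsilon$, the low frequencies are conformal up to
errors $O(k^2\sqrt\epsilon)$, with constants that depend neither on $N$ nor on
the couplings.

\begin{proof}
\emph{The quasimomentum.} Put $F(z)=\Delta(z/T)$. By \eqref{floq} and
\eqref{rule}, $F$ has the following property, with $\delta=V/2$:
\begin{itemize}
\item[($*$)] $F(z)=2-z^2+(\frac1{12}-2\delta)z^4+\dots$ is a real even
polynomial, and $F-2\cos q$ has only real zeros for every real $q$.
\end{itemize}
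We use nothing else about $F$. For $0<q<\pi$ the zeros are simple, since a small
change of $q$ would turn a multiple zero into non-real ones. So the set
$\{x\ge0:|F(x)|\le2\}$ consists of $N$ non-overlapping bands, on which $F$ runs
alternately from $2$ to $-2$ and back. The $k$-th band has endpoints
$T\Lambda_k^\pm$, and the first is $[0,z_1]$ with $z_1=T\Lambda_1^+$. Comparing
coefficients in $F+2=4\prod_k(1-z^2/(T\Lambda_k^+)^2)$ gives
$\sum_k(T\Lambda_k^+)^{-2}=1/4$. Hence $z_1\ge2$.

In the upper half-plane $F$ avoids $[-2,2]$. So $F=2\cos\theta$ there, with
$\theta$ analytic and $\im\theta>0$. The function $\theta$ extends continuously
to the real axis, and we normalize it by $\theta(0)=0$. On the real axis,
$n(x)=\re\theta(x)$ increases by $\pi$ across each band and is constant
elsewhere. Therefore
\begin{equation}\label{count}
n(T\Lambda_k^\pm)=\omega_k^\pm .
\end{equation}
The boundary values of $\im\theta$ are even and vanish on $[-z_1,z_1]$, and
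$\im\theta(z)=O(\log|z|)$ at infinity. The Herglotz representation thus takes
the form
\begin{equation}\label{herg}
\theta(z)=z\int_{z_1}^\infty\frac{d\nu(\zeta)}{1-z^2/\zeta^2},\qquad
d\nu(\zeta)=\frac{2\im\theta(\zeta)}{\pi\zeta^2}\,d\zeta .
\end{equation}
Inserting it into $F=2\cos\theta$ and using ($*$), we obtain the sum rules
\begin{equation}\label{moments}
\int d\nu=1,\qquad \int\zeta^{-2}\,d\nu=\delta .
\end{equation}
In particular $\delta>0$.

\emph{The inequalities.} Letting $z$ increase to $z_1$ in \eqref{herg} gives
$\pi\ge z_1+\delta z_1^3>z_1$. On the imaginary axis $\theta(iy)=ig(y)$, and
since $\zeta\ge2$ on the support of $\nu$,
\begin{equation}\label{gy}
y-g(y)=y^3\int\frac{d\nu(\zeta)}{\zeta^2+y^2}
\ge\frac{\delta y^3}{1+y^2/4}>0 .
\end{equation}
So $TG>\pi/4$ by \eqref{energies}, and
\begin{equation}\label{ratio}
\frac{4G}{\Lambda_1^+}>\frac\pi{z_1}\ge1+\delta z_1^2\ge1+4\delta .
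\end{equation}
The bound on $c_{\rm eff}$ follows from \eqref{energies}, \eqref{gy} and
$\log(1+e^{-g})-\log(1+e^{-y})\ge(y-g)/(1+e^y)$.

\emph{The higher frequencies.} Let $z=x+iy$ with $x,y>0$. For $\zeta>0$ we have
$|\zeta+z|\ge\zeta$ and $|\zeta-z|\ge\zeta y/|z|$. Hence
\begin{equation}\label{close}
|\theta(z)-z|=\Bigl|z^3\int\frac{d\nu(\zeta)}{\zeta^2-z^2}\Bigr|
\le\frac{\delta|z|^4}{y}.
\end{equation}
We pass to the real axis by Pleijel's method \cite{Pl}. Averaging
$\log|F(z)-2\cos q|$ over $q$ gives the Thouless formula
$\im\theta(z)=\frac1\pi\int_{\mathbb R}\log|z-\zeta|\,dn(\zeta)+\text{const}$.
Thus $\theta'(z)=\frac i\pi\int dn(\zeta)/(z-\zeta)$. With
$\varphi=\arctan\bigl(y/(x-\zeta)\bigr)$, this formula and its integral from $x$
to $z$ give
\[
y\,\theta'(z)=\frac1\pi\int(\sin^2\varphi+i\sin\varphi\cos\varphi)\,dn,\qquad
n(x)-\re\theta(z)=\frac1\pi\int\varphi\,dn .
\]
For $0\le\varphi\le\pi/2$ we have
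$0\le\varphi-\sin\varphi\cos\varphi\le\frac\pi2\sin^2\varphi$, because the
difference of the last two expressions vanishes at both ends and first
increases, then decreases. Using this for $|\varphi|$, we get
\[
|n(x)-\re\theta(z)|\le y\,|\im\theta'(z)|+\frac\pi2\,y\re\theta'(z)
\le2y\,|\theta'(z)|\le2\im\theta(z),
\]
where the last step is the Schwarz--Pick lemma. With \eqref{close}, it follows
that $|n(x)-x|\le2y+3\delta|z|^4/y$. For $x\le1/(2\sqrt\delta)$ we choose
$y=2\sqrt\delta\,x^2\le x$ and obtain
\[
|n(x)-x|\le10\sqrt\delta\,x^2 .
\]
Let $\omega=\omega_k^\pm>0$ and suppose that $b=30\sqrt V\omega^2<\omega$. Then
$2\omega\le1/(2\sqrt\delta)$ and $10\sqrt\delta\,(2\omega)^2<b$. Therefore
$n(\omega-b)<\omega<n(\omega+b)$. Since $n$ is non-decreasing, \eqref{count}
gives \eqref{stab}. The case $\omega=0$ is trivial.
\end{proof}

\section{Conformal Spectrum}

We can now treat arbitrary sequences of rings. Criticality is not assumed.

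\begin{theorem}\label{main}
For any sequence of rings with positive couplings and fields and with
$N\to\infty$, the following are equivalent.
\begin{itemize}
\item[(i)] The sequence is conformal.
\item[(ii)] $\Lambda_1^-/\Lambda_1^+\to0$ and $G/\Lambda_1^+\to1/4$.
\item[(iii)] $m\to0$ and $D\to0$.
\end{itemize}
In this case $\tilde T/T\to1$ and $c_{\rm eff}\to1/2$. For critical rings,
$c_{\rm eff}\to1/2$ is also equivalent to (i).
\end{theorem}

Adding a fermion changes the sign of $Q$. So $E^+$, $E^-$, $E^-+\Lambda_1^-$ and
$E^++\Lambda_1^+$ are the ground-state energies in the four sectors given by the
boundary condition and by $Q$. Condition (ii) says that, measured from $E^+$,
they approach the proportions $0:\frac18:\frac18:\frac12$. These are the
dimensions of the identity, spin, disorder and fermion fields.

\begin{proof}
(iii)$\Rightarrow$(i). By Lemma~\ref{sum}, $\Delta(z/T)\to2\cos z$ locally
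uniformly. Hurwitz's theorem and \eqref{floq} give
$T\Lambda_k^\pm\to\omega_k^\pm$. Also $g(y)\to y$. By the same lemma,
$\Delta(iy/T)\ge2+e^{-|m|}y^2$, so
\[
\log(1+e^{-g})\le\log\coth\frac g2
\le\frac12\log\Bigl(1+\frac{4e^{|m|}}{y^2}\Bigr).
\]
Dominated convergence in \eqref{energies} gives $TG\to\pi/4$ and
$c_{\rm eff}\to1/2$. Any admissible scale factor satisfies $\tilde T/T\to1$,
since both $T\Lambda_1^+$ and $\tilde T\Lambda_1^+$ tend to $\pi$.

(i)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(iii). Put $\mu=\Lambda_1^-$. Since $\Delta(0)=2\cosh m\ge2$,
the smallest $\lambda\ge0$ with $|\Delta(\lambda)|\le2$ is $\mu$. So
$\Lambda_k(q)\ge\mu$ for all $k$ and $q$. Consider the even polynomial
\[
\hat\Delta(\lambda)=\Delta\bigl(\sqrt{\lambda^2+\mu^2}\,\bigr).
\]
It has $\hat\Delta(0)=2$, and all zeros of $\hat\Delta-2\cos q$ are real. This
forces its coefficient of $\lambda^2$ to be negative, say $-\hat T^2$, for
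otherwise there would be non-real zeros at small $q$. Thus
$\hat\Delta(z/\hat T)$ has property ($*$) with some $\hat\delta$. The proof of
Theorem~\ref{quant} applies to it, with
\[
\hat\Lambda_k^\pm=\sqrt{(\Lambda_k^\pm)^2-\mu^2},\qquad
\hat G=\frac12\sum_k(\hat\Lambda_k^+-\hat\Lambda_k^-).
\]
The function $\Lambda-\sqrt{\Lambda^2-\mu^2}$ is monotone on $[\mu,\infty)$ with
values in $[0,\mu]$, and the intervals with endpoints $\Lambda_k^\pm$ do not
overlap. Hence $|G-\hat G|\le\mu/2$. By (ii), $4\hat G/\hat\Lambda_1^+\to1$, and
\eqref{ratio} gives $\hat\delta\to0$.

By \eqref{herg} and \eqref{moments}, it follows that
$\hat\Delta(z/\hat T)\to2\cos z$ uniformly for $|z|\le1$. Also
$\hat T\mu\le\pi\mu/\hat\Lambda_1^+\to0$. Therefore
$\Delta(z/\hat T)\to2\cos z$ uniformly for $|z|\le1/2$, and the Taylor
coefficients converge. The constant term gives $m\to0$. By Lemma~\ref{sum}, each
coefficient of $\Delta$ agrees with that of $\tr U$ up to a factor between
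$e^{-|m|}$ and $e^{|m|}$. In view of \eqref{rule}, the quadratic term now gives
$T/\hat T\to1$, and the quartic term gives $V\to0$. By \eqref{DV}, $D\to0$.

The last assertion follows from \eqref{ineq} and \eqref{DV}.
\end{proof}

If $D\to0$ but $m\to m_*\ne0$, the first part of the proof shows that the
$T\Lambda_k^\pm$ converge to the positive solutions of
\begin{equation}\label{defect}
\cosh m_*\,\cos z=\mp1 .
\end{equation}
This is also the limit for a uniform ring with one altered bond $e^{m_*}$, that
is, for the Ising model with a defect line \cite{OA}.

\begin{theorem}\label{LR}
Let $w$ be non-periodic and linearly repetitive, with any positive couplings and
fields assigned to its letters.
\begin{itemize}
\item[(a)] The chain is conformal if and only if $\kappa_k\to0$.
\item[(b)] Its velocity is positive if and only if $\sum_k\kappa_k^2<\infty$.
\item[(c)] Its fluctuations $S_j$ are bounded if and only if
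$\sum_k\kappa_k<\infty$.
\end{itemize}
In case (a), factors $u_n$ with $|u_n|\to\infty$ form a conformal sequence
exactly when $m(u_n)\to0$. If $m(u_n)\to m_*\neq0$, their limit is
\eqref{defect}.
\end{theorem}

\begin{proof}
Parts (b) and (c) are Lemmas~\ref{l2} and \ref{l1}. If $\kappa_k\to0$, then
Lemma~\ref{suff} and Theorem~\ref{main} give the assertions on $u_n$. In
particular the prefixes $X_k$ form a conformal sequence, and
$|X_{k+1}|\le J|X_k|$.

Conversely, let the prefixes of lengths $N_n$ be conformal, with
$N_{n+1}\le CN_n$. They have $D\to0$ by Theorem~\ref{main}. For large $k$, take
the first of them with $N_n\ge K(K+1)L^k$. It contains $xW_k$ for every
$k$-block $x$, and $|W_k|\ge N_n/(CK(K+1))$. The word $xW_k$ begins and ends
with $W_k$, so Lemma~\ref{nec} gives $\kappa_k\to0$.
\end{proof}

\section{Substitution Rules and Their Mixtures}

Let $\varrho$ be a primitive substitution with a non-periodic fixed point $w$
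that starts with the letter $a$. Write $[u]$ for the vector of letter counts of
$u$. Define the substitution matrix $R$ and the linear form $f$ by
\begin{equation}
[\varrho(u)]=R[u],\qquad m(u)=f([u]).
\end{equation}
The $0$-blocks are the return words to $a$. Let $Z$ be the complex span of their
count vectors. If $x$ is a $0$-block, then $\varrho(x)a$ is a factor starting
with $a$, so $\varrho(x)$ is a concatenation of $0$-blocks. Hence
$RZ\subseteq Z$. Let $Z_1\subseteq Z$ be the sum of the generalized eigenspaces
of $R|_Z$ for eigenvalues of modulus at least one.

\begin{theorem}\label{subst}
For such a chain, the following are equivalent.
\begin{itemize}
\item[(i)] Some sequence of factors of $w$ gives conformal rings, possibly after
arbitrary changes of the closing bonds.
\item[(ii)] $f$ vanishes on $Z_1$.
\item[(iii)] The fluctuations $S_j$ are bounded.
\item[(iv)] The velocity is positive.
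\item[(v)] The chain is conformal.
\end{itemize}
\end{theorem}

Algebraic criteria for bounded fluctuations are known \cite{Ad}. The point here
is that they are forced by (i).

\begin{proof}
Theorem~\ref{LR} gives (iii)$\Rightarrow$(iv)$\Rightarrow$(v), and
(v)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(ii). Since $D$ does not depend on the closing bond, there are
factors $u_n$ with $D(u_n)\to0$. Let $k_n$ be the largest $k$ with
$K|\varrho^k(xa)|\le|u_n|$ for all $0$-blocks $x$. Each word
$\varrho^{k_n}(xa)$ occurs in $u_n$, and it begins and ends with
$\varrho^{k_n}(a)$. By primitivity, $|\varrho^{k_n}(a)|\ge c|u_n|$ for some
$c>0$. Lemma~\ref{nec} gives $f(R^{k_n}[x])\to0$, so $f\circ R^{k_n}\to0$ on
$Z$.

Suppose that $f\neq0$ on $Z_1$. The span of the forms $f\circ R^j$ on $Z_1$ then
contains a non-zero eigenform $f_1=f\circ p(R)$, with $p$ a polynomial. It
satisfies $f_1\circ R=\lambda f_1$ with $|\lambda|\ge1$. But
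$\lambda^{k_n}f_1=f\circ R^{k_n}p(R)\to0$, a contradiction.

(ii)$\Rightarrow$(iii). By (ii), $m(\varrho^k(x))$ decays exponentially in $k$
for every $0$-block $x$. The decompositions of $w=\varrho^k(w)$ into the words
$\varrho^k(x)$ are nested. Each prefix therefore consists of a bounded number of
such words for each $k$, and a remainder of bounded length.
\end{proof}

For two letters, the $0$-blocks have the form $ab^j$. At least two values of $j$
occur, since $w$ is not periodic, and so $Z=\mathbb C^2$. Take the critical
couplings used in \cite{GB},
\begin{equation}\label{crit}
h_a=h_b=1,\qquad \eps_a=r^{-p_b},\qquad \eps_b=r^{p_a},\qquad r>0,\ r\ne1,
\end{equation}
where $p_a$ and $p_b$ are the letter frequencies. Then $f\neq0$ and
$f\circ R=\lambda^{(-)}f$, with $\lambda^{(-)}$ the second eigenvalue of $R$. If
$|\lambda^{(-)}|<1$, we have $m(\varrho^n(a))\to0$, and the rings $\varrho^n(a)$
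are conformal. If $|\lambda^{(-)}|\ge1$, no sequence of truncations is conformal
in any normalization. It does not matter whether the characteristic polynomial
is irreducible.

This proves the behaviour observed in \cite{GB} for the Thue--Morse and silver
mean chains on one side, and for the period-doubling and binary non-Pisot chains
on the other. The choice of lengths matters even in the first case. For example,
Thue--Morse truncations of odd length have $|m|=\frac12|\log r|$ and converge to
the defect spectrum \eqref{defect}.

To separate the three conditions of Theorem~\ref{LR}, consider the rules
\begin{equation}
\varrho_0:\ a\to aab,\ \ b\to ab,\qquad\qquad
\varrho_1:\ a\to aaab,\ \ b\to abb .
\end{equation}
Their matrices are $R_0=\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$
and $R_1=R_0+1$. Let $\tau=(1+\sqrt5)/2$, and use the couplings \eqref{crit}
with $p_a=\tau^{-1}$ and $p_b=\tau^{-2}$. Then $f\circ R_i=\lambda_if$, where
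$\lambda_0=\tau^{-2}<1$ and $\lambda_1=1+\tau^{-2}>1$.

Fix $\gamma>0$. Starting from $\Pi_0=1$, put $i_n=0$ if
$\Pi_{n-1}\ge n^{-\gamma}$ and $i_n=1$ otherwise, and let
$\Pi_n=\lambda_{i_n}\Pi_{n-1}$. Define
\begin{equation}\label{sadic}
\Phi_n=\varrho_{i_1}\circ\dots\circ\varrho_{i_n},\qquad
w=\lim_{n\to\infty}\Phi_n(a).
\end{equation}
Below, $\asymp$ means that the ratio of the two sides stays between two positive
constants.

\begin{theorem}\label{ex}
The sequence \eqref{sadic} is non-periodic and linearly repetitive. For every
$r\ne1$, it has $\kappa_k\asymp k^{-\gamma}$, and the rings $\Phi_n(a)$ are
conformal. Its fluctuations and velocity are as listed in Table~1.
\end{theorem}

\begin{center}
{\footnotesize Table 1: The three regimes of the two-letter chains
\eqref{sadic}}\\[2mm]
\begin{tabular}{|c|c|c|c|}
\hline
exponent & fluctuations & velocity & spectrum\\
\hline
$\gamma>1$ & bounded & $v>0$ & conformal\\
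$1/2<\gamma\le1$ & unbounded & $v>0$ & conformal\\
$0<\gamma\le1/2$ & unbounded & $v=0$ & conformal\\
\hline
\end{tabular}
\end{center}

\begin{proof}
Put $q_n=n^\gamma\Pi_n$. For large $n$, we have $\lambda_0\le q_n\le q_{n-1}$ if
$i_n=0$, and $q_{n-1}\le q_n\le\lambda_1$ if $i_n=1$. Hence
$\Pi_n\asymp n^{-\gamma}$. For every word $y$,
\begin{equation}\label{mass}
m(\Phi_n(y))=\Pi_n\,m(y),
\end{equation}
and $m(y)\ne0$ for non-empty $y$, since $\tau$ is irrational. If $w$ were
periodic, $|S_j|$ would therefore grow linearly, whereas $m(\Phi_n(a))\to0$.

Let $\ell_n=|\Phi_n(ab)|$. Both $|\Phi_n(a)|$ and $|\Phi_n(b)|$ lie between
$\ell_{n-1}$ and $3\ell_{n-1}$, and $2\le\ell_n/\ell_{n-1}\le4$. Write
$w=\Phi_n(w^{(n)})$, where $w^{(n)}$ is built from $i_{n+1},i_{n+2},\dots$ in
the same way. A two-letter factor of $w^{(n)}$ either lies inside the image of a
letter under $\varrho_{i_{n+1}}$ or equals $ba$. In both cases it occurs in
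$\varrho_{i_{n+1}}(ab)$, and hence in
$\varrho_{i_{n+1}}\circ\varrho_{i_{n+2}}(c)$ for $c=a,b$. So every factor of
$w$ of length at most $\ell_{n-1}$ occurs in both $\Phi_{n+2}(a)$ and
$\Phi_{n+2}(b)$, and thus in every factor of length $6\ell_{n+1}$. This proves
linear repetitivity.

In the image of any sequence under $\varrho_i$, each occurrence of
$\varrho_i(a)$ is the image of a letter $a$, as the lengths of the runs of $a$'s
show. Moreover, neither of $\varrho_i(a)$, $\varrho_i(b)$ is a prefix of the
other. So if $u$ starts with $a$, each occurrence of $\varrho_i(u)$ is the image
of an occurrence of $u$. By induction, each occurrence of $\Phi_n(a)$ in $w$ is
the image of a letter $a$ of $w^{(n)}$.

Given $k$, take the largest $n$ with $|\Phi_n(a)|\le L^k$. Then $n\asymp k$, and
$W_k$ starts with $\Phi_n(a)$. Every $k$-block therefore equals $\Phi_n(y)$ for
a non-empty word $y$ whose length is bounded independently of $k$. There are
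finitely many such $y$, so \eqref{mass} gives
$\kappa_k\asymp\Pi_n\asymp k^{-\gamma}$. The remaining claims follow from
Theorem~\ref{LR}.
\end{proof}

For $\gamma<1/2$, Eq.~\eqref{contr} gives $\chi_k=O(k^{-\gamma})$, and then
\eqref{lower}, \eqref{upper} and \eqref{equi} give
$\log(T/N)\asymp(\log N)^{1-2\gamma}$. The unit $2\pi/T$ of the conformal towers
is then smaller than $1/N$ by more than any power of $\log N$.

\section{Concluding Remarks}

The conformal spectrum is an extreme case among Ising rings. No choice of
critical couplings brings $G/\Lambda_1^+$ below $1/4$ or $c_{\rm eff}$ below
$1/2$, and approaching either value forces the whole tower structure. Within
this class of models, a test of conformal invariance therefore needs only the
four sector ground states.

In terms of the couplings, what matters is that the two weights in
\eqref{weights} are distributed alike on the scale of the ring. For linearly
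repetitive chains, fluctuations accumulated on smaller scales change only the
unit of energy. For a single substitution rule, the contribution of a scale
either decays exponentially or does not tend to zero at all. This is why bounded
fluctuations are the correct criterion in the setting of \cite{GB}, but not
beyond it.

Our results concern energy levels, their multiplicities and the Casimir energy.
We have not studied correlation functions. It remains to be seen how the spin
correlations behave in the conformal chains with zero velocity.

\end{document}
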